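\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}
\newcommand{\A}{\mathcal A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

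\title{Almost free groups below the first cardinal fixed point:\\
the Magidor--Shelah set is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magidor and Shelah isolated a countable set $C_0$ of cardinals whose uncountable members provably carry nonfree almost free Abelian groups. Shelah suggested that this set is minimal. We prove, relative to a 2-huge cardinal, that it is minimal cardinal by cardinal. For every ordinal $t$ given by a term in $0$, $+$, $\omega^x$ and $\omega_x$, ZFC provides a nonfree almost free Abelian group of cardinality $\aleph_{t+1}$ exactly when $\aleph_{t+1}\in C_0$. The proof rests on a forcing theorem that applies to arbitrary indices below the first cardinal fixed point.\footnote{Mathematics Subject Classification: 03E35, 03E55, 03E75, 20K20. Key words: almost free groups, transversals, compactness, successors of singular cardinals.}
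\end{abstract}

\section{Introduction}

Which cardinals can be shown in ZFC to carry a nonfree almost free Abelian group? See \cite{EM} for the background of this question. All groups below are Abelian. A group is \emph{$\lambda$-free} if its subgroups of cardinality $<\lambda$ are free. It is \emph{almost free} if this holds when $\lambda$ is its own cardinality. We call an uncountable cardinal \emph{incompact} if it carries a nonfree almost free group, and \emph{compact} otherwise. Singular cardinals are compact \cite{Sh52}. In $L$, the only compact regular cardinals are the weakly compact ones \cite{EM}.

Let $C_0$ be the least set of cardinals which contains $\aleph_0$ and is closed under $\lambda\mapsto\lambda^+$ and $(\lambda,\kappa)\mapsto\lambda^{+\kappa+1}$. Its uncountable members are incompact \cite{MgSh,Sh523}. Shelah and V\"ais\"anen \cite{ShVa} showed that the witnessing groups can even be made indistinguishable from free groups in long Ehrenfeucht--Fra\"\i ss\'e games. The set $C_0$ is countable, contains the regular cardinals below $\aleph_{\omega^2}$, and is cofinal in the first cardinal fixed point $\chi$. Shelah wrote that it ``probably is the minimal set of incompactness'' \cite[\S2]{Sh523}.

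The evidence for this comes from two models of Magidor and Shelah \cite{MgSh}, each built from infinitely many supercompact cardinals. In one of them $\aleph_{\omega^2+1}$ is compact. In the other all cardinals $\geq\chi$ are compact. The first model was refined in \cite{FM,FH}. We have not found a general treatment of the cardinals between these two extremes, and we give one here.

A \emph{term} is a closed expression built from $0$ and the ordinal operations $+$, $x\mapsto\omega^x$ and $x\mapsto\omega_x$. For each term $t$, ZFC decides whether $\aleph_{t+1}\in C_0$.

\begin{theorem}\label{main}
Suppose that ZFC is consistent with a 2-huge cardinal. For every term $t$, ZFC proves that $\aleph_{t+1}$ is incompact if and only if it proves that $\aleph_{t+1}\in C_0$.
\end{theorem}

For instance, each of
\[
\aleph_{\omega^2+2},\quad \aleph_{\omega^2+\omega+1},\quad
\aleph_{\omega_1\cdot\omega+\omega_1+1},\quad
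\aleph_{\omega_\omega+1},\quad \aleph_{\omega_{\omega^2+1}+1}
\]
is consistently compact. Theorem~\ref{general} is a form of the result that does not refer to terms. It says that, given enough large cardinals, $\aleph_{\alpha+1}$ can be made compact without adding subsets to $\alpha$ whenever $\alpha<\chi$ is not a finite sum of ordinals each of which is $1$, $\omega$ or an incompact cardinal. Our model depends on the cardinal in question. We do not prove that all uncountable cardinals outside $C_0$ can be compact simultaneously.

As usual we replace groups by families of countable sets. Section~\ref{prelim} recalls this reduction, and Section~\ref{trans} contains the combinatorics. In Section~\ref{blocks} we prepare large cardinals by a variant of Laver's method \cite{La}. The point of the preparation is that one interval of cardinals, chosen in advance, reflects all the objects on a given higher interval. This removes the need for the Prikry forcing used in \cite{MgSh}.

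Section~\ref{interval} proves the main proposition. It makes the whole interval $[\aleph_{\beta+\gamma},\aleph_{\beta+\gamma+\gamma}]$ compact, where $\gamma>\omega$ is additively indecomposable and is not an incompact cardinal. When $\cf\gamma<\gamma$, there is room below $\aleph_{\beta+\gamma}$ for copies of the initial segments of this interval. Here we use two ideas from \cite{MgSh} (see also \cite{FM}): leaving a reflected interval uncollapsed, and forcing with a product of collapses modulo bounded sets. When $\gamma$ is regular there is no such room, since no cardinal strictly between $\aleph_\beta$ and $\aleph_{\beta+\gamma}$ has cofinality $\gamma$. In that case we use the compactness of $\gamma$ itself, through a lemma on unions of chains, together with Shelah's approachability \cite{Sh108}. Section~\ref{conclusion} derives the theorems.

\section{Preliminaries}\label{prelim}

We abbreviate ``closed unbounded set'' by ``cub''.

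\begin{definition}
A \emph{family} is an indexed family $\A=\seq{s_x:x\in I}$ of sets which are at most countable. Its cardinality is $|I|$. A \emph{transversal} is an injective function $T$ on $I$ with $T(x)\in s_x$ for all $x$. A family is \emph{free} if it has a transversal, and \emph{almost free} if its subfamilies of smaller cardinality are free.
\end{definition}

\begin{fact}\label{known}
\textup{(a)} \cite{Sh161} An uncountable cardinal $\lambda$ is incompact if and only if there is a nonfree almost free family of cardinality $\lambda$.

\textup{(b)} \cite{Sh52} Singular cardinals are compact.

\textup{(c)} \cite{MgSh,Sh523} The uncountable members of $C_0$ are incompact.
\end{fact}

An ordinal is \emph{indecomposable} if it is a power of $\omega$. Every ordinal is uniquely a finite nonincreasing sum of indecomposable ordinals, which we call its \emph{summands}. The summands of $\alpha+\alpha'$ are among those of $\alpha$ and $\alpha'$.

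\begin{lemma}\label{Czero}
$\aleph_{\alpha+1}\in C_0$ if and only if all summands of $\alpha$ belong to $C_0\cup\{1\}$.
\end{lemma}

\begin{proof}
Let $D$ consist of $\aleph_0$ and the cardinals $\aleph_{\alpha+1}$ for such $\alpha$. For infinite $\kappa$ we have $(\aleph_{\alpha+1})^{+\kappa+1}=\aleph_{\alpha+\kappa+1}$ and $(\aleph_0)^{+\kappa+1}=\aleph_{\kappa+1}$. Hence $D\subseteq C_0$, by induction on the number of summands. The same identities show that $D$ is closed under the two operations.
\end{proof}

A poset is \emph{$\nu$-closed} if decreasing sequences of length $<\nu$ have lower bounds; \emph{$\nu$-directed closed} is defined similarly. The L\'evy collapse $\Col(\nu,\rho)$ consists of the partial functions from $\nu$ to $\rho$ of size $<\nu$. Products have full support. Two posets are \emph{equivalent} if their Boolean completions are isomorphic. Products of equivalent posets are equivalent, because both are dense in the product of the completions.

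We use the basic facts on Easton support iterations and on lifting embeddings as presented in \cite{Cu}, and also the following.

\begin{fact}\label{forcing}
Let $\nu$ be regular and uncountable.

\textup{(a)} \textup{(Easton)} If $|\bP|<\nu$ and $\bQ$ is $\nu$-closed, then every sequence of ordinals of length $<\nu$ in the extension by $\bP\times\bQ$ belongs to the extension by $\bP$.

\textup{(b)} If $|\bP|<\nu$, then every cub of $\nu$ in the extension by $\bP$ contains a cub from the ground model.

\textup{(c)} \textup{(McAloon, see \cite[\S14]{Cu})} If $\rho^{<\nu}=\rho$ and $\bS$ is separative, $\nu$-closed and of size $\leq\rho$, then $\bS\times\Col(\nu,\rho)$ is equivalent to $\Col(\nu,\rho)$.

\textup{(d)} \textup{(Solovay \cite{So})} If $\mu$ is a singular strong limit above a supercompact cardinal, then $2^\mu=\mu^+$.
\end{fact}

\begin{definition}[\cite{Us}]
A cardinal $\rho$ is \emph{hyperhuge} if for every $\lambda>\rho$ there is an elementary $J:V\to M$ such that $\crit J=\rho$, $J(\rho)>\lambda$, and $M$ is closed under $J(\lambda)$-sequences.
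\end{definition}

If $\kappa$ is 2-huge, then $V_\kappa$ is a model of ZFC with a proper class of hyperhuge cardinals \cite{Us}. By the L\'evy--Solovay argument, the existence of such a class is preserved by set forcing.

\section{Transversals and obstructions}\label{trans}

\begin{definition}
A family $\A=\seq{s_x:x\in I}$ is \emph{on} a set $U$ if $I\subseteq U$ and every $s_x\subseteq U$. An \emph{obstruction over} $N\subseteq U$ is a set $B\subseteq I\setminus N$ such that $\seq{s_x\setminus N:x\in B}$ is not free.

Suppose that $|U|=\lambda$ is regular and $\aleph_0\leq\theta<\lambda$. A \emph{filtration} of $U$ is a continuous increasing chain $\seq{N_\alpha:\alpha<\lambda}$ of sets of size $<\lambda$ with union $U$. We call $\A$ \emph{$\theta$-obstructed} if, for stationarily many $\alpha$, there is an obstruction of size $\leq\theta$ over $N_\alpha$. This does not depend on the filtration.
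\end{definition}

For a family on an ordinal, an obstruction of size $\leq\theta$ remains an obstruction in any extension with no new $\theta$-sequences of ordinals.

\begin{lemma}\label{obstr}
\textup{(a)} A $\theta$-obstructed family is not free.

\textup{(b)} Suppose that $\aleph_0<\kappa<\lambda$, that $\lambda$ is regular, and that every cardinal in $[\kappa,\lambda)$ is compact. Then every nonfree almost free family $\seq{s_x:x<\lambda}$ on $\lambda$ is $\theta$-obstructed for some $\theta<\kappa$.
\end{lemma}

\begin{proof}
(a) Let $T$ be a transversal. For cub many $\alpha$, $T(x)\in N_\alpha$ implies $x\in N_\alpha$. For these $\alpha$ there is no obstruction over $N_\alpha$.

(b) Let $E$ be the set of $\alpha<\lambda$ over which there is an obstruction of size $<\lambda$. By almost freeness $0\notin E$. Suppose that $E$ is nonstationary. Choose a continuous increasing sequence $\seq{\alpha_i:i<\lambda}$ outside $E$ such that $\alpha_0=0$ and $s_x\subseteq\alpha_i$ whenever $x<\alpha_i$. Each family $\seq{s_x\setminus\alpha_i:\alpha_i\leq x<\alpha_{i+1}}$ has a transversal, with values in $[\alpha_i,\alpha_{i+1})$. Their union is a transversal of the whole family, a contradiction.

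So $E$ is stationary. For $\alpha\in E$, an obstruction of least size over $\alpha$ gives a nonfree almost free family. That size is therefore at most countable or incompact, and so it is below $\kappa$. Since $\kappa<\lambda$, it is constant on a stationary set.
\end{proof}

The next lemma resembles Hill's theorem on countable chains of free groups \cite{Hi}. It is also in the spirit of the analysis of $\lambda$-systems in \cite{Sh161}.

\begin{lemma}\label{chain}
Let $\sigma$ be a compact regular uncountable cardinal. Suppose that $I$ is the union of an increasing chain $\seq{I_\zeta:\zeta<\sigma}$ and that each $\seq{s_x:x\in I_\zeta}$ is free. Then $\seq{s_x:x\in I}$ is free.
\end{lemma}

\begin{proof}
We use induction on $\lambda=|I|$, for all families at once. Every subset of $I$ of size $<\sigma$ lies in some $I_\zeta$. This settles the case $\lambda<\sigma$. It also settles $\lambda=\sigma$, since $\sigma$ is compact.

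Suppose that $\lambda>\sigma$, and fix transversals $T_\zeta$ on the sets $I_\zeta$. Call $J\subseteq I$ \emph{closed} if $y\in J$ whenever $x\in J$, $y\in I_\zeta$ and $T_\zeta(y)\in s_x$. The closure of one index has size $\leq\sigma$, and unions of closed sets are closed. Hence $I$ is the union of a continuous chain $\seq{J_\alpha:\alpha<\lambda}$ of closed sets of size $<\lambda$, with $J_0=\emptyset$.

Put $U_\alpha=\bigcup_{x\in J_\alpha}s_x$. If $y\in I_\zeta\setminus J_\alpha$, then $T_\zeta(y)\notin U_\alpha$. Thus $\seq{s_y\setminus U_\alpha:y\in J_{\alpha+1}\setminus J_\alpha}$ is the union of an increasing $\sigma$-chain of free subfamilies. By induction it has a transversal, whose values lie in $U_{\alpha+1}\setminus U_\alpha$. Take the union of these transversals.
\end{proof}

\section{Building blocks of the forcing}\label{blocks}

\begin{definition}
Let $\rho<\eta$ be inaccessible. A \emph{$(\rho,\eta)$-embedding} is an elementary $j:V\to N$, with $N$ closed under $\eta$-sequences, such that $j(\crit j)=\rho$ and $j(\bar\eta)=\eta$ for some $\bar\eta<\rho$.
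\end{definition}

Given such a $j$, the ultrapower by $\{Z\subseteq\mathcal P(\eta):j[\eta]\in j(Z)\}$ is again a $(\rho,\eta)$-embedding. It agrees with $j$ on $V_{\bar\eta}\cup\{\bar\eta\}$, since the factor map fixes $V_\eta\cup\{\eta\}$ pointwise. So the existence of a $(\rho,\eta)$-embedding with a given critical point and given values on $V_{\bar\eta}\cup\{\bar\eta\}$ depends only on $V_{\eta+\omega}$.

The following is a version of Laver's diamond \cite{La}. For other Laver functions at cardinals of this kind, see \cite{Fu}.

\begin{lemma}\label{guess}
If $\rho$ is hyperhuge, there is $\ell:\rho\to V_\rho$ such that, for every inaccessible $\eta>\rho$ and every $x\in V_\eta$, some $(\rho,\eta)$-embedding $j$ satisfies $j(\ell(\crit j))=(\eta,x)$.
\end{lemma}

\begin{proof}
Let $\delta<\eta$ be inaccessible and $x\in V_\eta$. Say that $g:\delta\to V_\delta$ \emph{misses} $(\eta,x)$ if no $(\delta,\eta)$-embedding $j$ satisfies $j(g(\crit j))=(\eta,x)$. Define $\ell$ by recursion. If $\delta$ is inaccessible, $\ell[\delta]\subseteq V_\delta$, and $\ell\res\delta$ misses a pair in $V_\rho$, let $\ell(\delta)$ be such a pair with least first coordinate. Otherwise let $\ell(\delta)=\emptyset$.

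Suppose that $\ell$ misses some pair, and let $\eta$ be the least possible first coordinate. Let $J:V\to M$ witness the hyperhugeness of $\rho$ for $\lambda=|V_{\eta+\omega}|$. Then $V_{J(\eta)+\omega}\subseteq M$. So $M$ agrees with $V$ about the pairs with first coordinate $\leq\eta$ that $\ell$ misses. Hence $J(\ell)(\rho)=(\eta,x)$ for some $x$ such that $\ell$ misses $(\eta,x)$.

Now $J$ is a $(J(\rho),J(\eta))$-embedding, and it sends $J(\ell)(\crit J)$ to $(J(\eta),J(x))$. The existence of such an embedding is visible in $V_{J(\eta)+\omega}$. Thus, in $M$, the function $J(\ell)$ does not miss $(J(\eta),J(x))$. This contradicts elementarity.
\end{proof}

\begin{definition}
Let $\nu<\rho<\eta$. An inaccessible $\bar\rho\in(\nu,\rho)$ is a \emph{$\nu$-reflection point} of $(\rho,\eta)$ if there is an inaccessible $\bar\eta\in(\bar\rho,\rho)$ with the following property. Every $x\in V_\eta$ lies in the range of an elementary $i:V_{\bar\eta}\to V_\eta$ with $i(\bar\rho)=\rho$ and $\crit i>\nu$.
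\end{definition}

What matters is that $\bar\rho$ does not depend on $x$.

\begin{lemma}\label{prep}
Let $\sigma\leq\mu_0$ be infinite cardinals, and let $\seq{\rho_\xi:\xi<\sigma}$ be an increasing sequence of hyperhuge cardinals above $\mu_0$. Put $\mu_\xi=\sup_{\zeta<\xi}\rho_\zeta$ for $0<\xi\leq\sigma$, and let $\eta>\mu_\sigma$ be inaccessible. There is a $\mu_0^+$-closed poset $\bL\in V_\eta$ which forces the following.

\textup{(a)} Each $\rho_\xi$ is inaccessible, and $2^{\mu_\xi}=\mu_\xi^+$ for every limit $\xi\leq\sigma$.

\textup{(b)} If $\nu<\rho_\xi$ and $\bR\in V_\eta$ is $\rho_\xi$-directed closed, then $\bR$ forces that $(\rho_\xi,\eta)$ has a $\nu$-reflection point.
\end{lemma}

\begin{proof}
Take $\ell_\xi$ for $\rho_\xi$ from Lemma~\ref{guess}. Let $\bL$ be the following Easton support iteration of length $\mu_\sigma$. Suppose that $\delta\in(\mu_\xi,\rho_\xi)$ is inaccessible, that $\ell_\xi[\delta]\subseteq V_\delta$, and that $\ell_\xi(\delta)$ has the form $(\eta',(\dot\bR,y))$, where $\dot\bR$ is an $\bL_\delta$-name for a $\delta$-directed closed poset. Then at stage $\delta$ we force with $\dot\bR$. All other stages are trivial.

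By the usual factoring, $\bL$ is $\mu_0^+$-closed. For $\rho=\rho_\xi$, the poset $\bL_\rho\subseteq V_\rho$ is $\rho$-c.c.\ and preserves the inaccessibility of $\rho$, and the rest of $\bL$ is $\rho$-directed closed. For limit $\xi$, the cardinal $\mu_\xi$ remains a strong limit of cofinality $\leq\sigma$. No $\sigma$-sequences are added, so Fact~\ref{forcing}(d) gives $2^{\mu_\xi}=\mu_\xi^{\cf\mu_\xi}=\mu_\xi^+$. This proves (a).

For (b), put $\rho=\rho_\xi$ and $\ell=\ell_\xi$. The part of $\bL$ above $\rho$, followed by $\bR$, is $\rho$-directed closed, and so is its restriction below any condition. It therefore suffices to prove the following. Given $p\in\bL_\rho$, $\nu<\rho$ and an $\bL_\rho$-name $\dot\bR\in V_\eta$ for a $\rho$-directed closed poset, there is a generic $G*h\subseteq\bL_\rho*\dot\bR$ such that $p\in G$ and $(\rho,\eta)$ has a $\nu$-reflection point in $V[G*h]$.

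Let $y=(\seq{\bL_\delta:\delta<\rho},\ell,p,\nu,\mu_\xi)$. Choose a $(\rho,\eta)$-embedding $j:V\to N$, with critical point $\bar\rho$, such that $j(\ell(\bar\rho))=(\eta,(\dot\bR,y))$. Write $\ell(\bar\rho)=(\bar\eta,(\dot\bS,\bar y))$. Every element of $V_\rho$ in the range of $j$ lies in $V_{\bar\rho}$. It follows that $\nu,\mu_\xi<\bar\rho$, that $p\in\bL_{\bar\rho}$, that $\ell[\bar\rho]\subseteq V_{\bar\rho}$, and that $j(\bL_{\bar\rho})=\bL_\rho$. By elementarity $\bar\eta$ is inaccessible and $\dot\bS\in V_{\bar\eta}$ names a $\bar\rho$-directed closed poset. So $\dot\bS$ is used at stage $\bar\rho$. The next nontrivial stage is above $\bar\eta$. Thus
\[
\bL_\rho\cong\bL_{\bar\rho}*\dot\bS*\dot\bT,
\]
where $\dot\bT$ names an $\bar\eta^+$-directed closed poset.

Let $G=\bar G*\bar h*g$ be $\bL_\rho$-generic with $p\in G$. Lift $j$ to $j:V[\bar G]\to N[G]$. The set $j[\bar h]\in V[G]$ is a directed subset of $\dot\bR^G$ of size $<\rho$. Let $h$ be $\dot\bR^G$-generic over $V[G]$ and contain a lower bound of it. Put $V^*=V[G*h]$. Then $j$ lifts to $j:V[\bar G*\bar h]\to N[G*h]$, and $N[G*h]$ is closed under $\eta$-sequences in $V^*$.

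In $V[\bar G*\bar h]$, the poset $\bU=\bT*\dot\bR$ is $\bar\eta^+$-directed closed and has size $<\eta$. Hence $j(\bU)$ is $\eta^+$-directed closed in $N[G*h]$, and so in $V^*$. The directed set $j[g*h]$ belongs to $V^*$ and has size $<\eta$. Forcing over $V^*$ with $j(\bU)$ below a lower bound of this set, we lift $j$ to $j:V^*\to N^*$.

The last forcing adds no $\eta$-sequences, so $N^*_\eta=V^*_\eta$. Also $j\res V^*_\eta\in N^*$, since this map is computed from $j\res V_\eta\in N$ and the generics $G*h$ and $j(G*h)$. Let $x\in V^*_\eta$. In $N^*$, the map $j\res V^*_\eta$ is an elementary embedding of $N^*_{j(\bar\eta)}$ into $N^*_{j(\eta)}$. It sends $j(\bar\rho)=\rho$ to $j(\rho)$, its critical point exceeds $j(\nu)=\nu$, and $j(x)$ lies in its range. By elementarity, $V^*$ contains an elementary $i:V^*_{\bar\eta}\to V^*_\eta$ with $i(\bar\rho)=\rho$, $\crit i>\nu$ and $x$ in its range. Finally, $\bar\rho$ and $\bar\eta$ are inaccessible in $V^*$, because $\rho$ and $\eta$ are inaccessible in $N^*$.
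\end{proof}

\section{Compactness on an interval of cardinals}\label{interval}

\begin{proposition}\label{prop}
Assume that there is a proper class of hyperhuge cardinals. Let $\gamma>\omega$ be an indecomposable ordinal which is not an incompact cardinal, and let $\beta$ satisfy $\gamma<\aleph_\beta$. Then there is a set forcing extension, with no new $\aleph_\beta$-sequences of ordinals, in which every cardinal in $[\aleph_{\beta+\gamma},\aleph_{\beta+\gamma+\gamma}]$ is compact.
\end{proposition}

The proof occupies this section. Put $\sigma=\cf\gamma$ and $\mu_0=\aleph_\beta$. We speak of the \emph{singular case} if $\sigma<\gamma$, and of the \emph{regular case} if $\sigma=\gamma$. In the regular case $\sigma$ is uncountable and compact, and it stays compact in any extension with no new $\mu_0$-sequences.

Choose $\rho_\xi$, $\mu_\xi$ and $\eta$ as in Lemma~\ref{prep}, and force with $\bL$. From now on $V$ denotes the resulting model. Put
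\[
\kappa=\mu_\sigma,\qquad \nu_\xi=\mu_\xi^{++},\qquad
\bP_\xi=\Col(\nu_\xi,\rho_\xi),\qquad \bP=\prod_{\xi<\sigma}\bP_\xi .
\]
We write $\bP_{<\xi}$, $\bP_{>\xi}$ and so on for partial products, and similarly for other products and their generics. Let
\[
\bR_\xi=\begin{cases}
\bP_{>\xi}&\text{in the singular case,}\\
\Col(\rho_\xi^+,\kappa^+)&\text{in the regular case.}
\end{cases}
\]
This poset is $\rho_\xi^+$-directed closed and weakly homogeneous. By Lemma~\ref{prep}(b) we can fix an ordinal $\bar\rho_\xi$ which every condition of $\bR_\xi$ forces to be a $\nu_\xi$-reflection point of $(\rho_\xi,\eta)$.

Fix an increasing sequence $\seq{\varepsilon_\xi:\xi<\sigma}$ cofinal in $\gamma$, and put
\[
\tau_\xi=\bar\rho_\xi^{+\varepsilon_\xi+1},\qquad
\bQ_\xi=\Col(\nu_\xi,\bar\rho_\xi)\times\Col(\tau_\xi,\rho_\xi),\qquad
\bQ=\prod_{\xi<\sigma}\bQ_\xi .
\]
Both $\bP_\xi$ and $\bQ_\xi$ are $\nu_\xi$-closed and have size $\rho_\xi$. By Lemma~\ref{prep}(a), $|\bP_{<\xi}|$ and $|\bQ_{<\xi}|$ are at most $\mu_\xi^+$ for all $\xi\leq\sigma$.

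We need one more poset $\bH$, of size $\leq\kappa^+$. In the singular case, write $q\leq^*p$ if $q(\zeta)\leq p(\zeta)$ for all sufficiently large $\zeta<\sigma$, and let $\bH=(\bP,\leq^*)$.

In the regular case, enumerate $[\kappa^+]^{<\kappa}$ as $\seq{a_u:u<\kappa^+}$. A limit ordinal $\alpha<\kappa^+$ is \emph{approachable} if it has a cofinal subset $A$ of size $<\kappa$ such that
\[
A\cap(v+1)\in\{a_u:u<\alpha\}\quad\text{for all }v\in A.
\]
Let $\bH$ consist of the closed bounded subsets of $\kappa^+$ in which every limit ordinal is approachable, ordered by end extension. It adds a cub $C$ of $\kappa^+$.

Our model is $W=V[G\times H]$, where $G\times H$ is generic for $\bQ\times\bH$.

\begin{claim}\label{absorb}
For each $\xi<\sigma$, the model $W$ has a generic extension of the form $W'=V'[G_{\leq\xi}]$, where $V'$ is an $\bR_\xi$-generic extension of $V$ and $G_{\leq\xi}$ is generic over $V'$.
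\end{claim}

\begin{proof}
\emph{Singular case.} Extending conditions by trivial coordinates gives a projection from $\bP_{>\xi}$ to $\bH$. So $W$ has an extension $W'=V[G\times K]$, where $K$ is $\bP_{>\xi}$-generic over $V[G]$ and induces $H$. Put $V'=V[G_{>\xi}\times K]$. By Fact~\ref{forcing}(c), applied in each coordinate, $\bQ_{>\xi}\times\bP_{>\xi}$ is equivalent to $\bR_\xi$.

\emph{Regular case.} Put $\rho=\rho_\xi$. A \emph{trail} is a closed bounded $t\subseteq\kappa^+$ in $V$, of size $\leq\rho$, such that $t\cap(v+1)\in\{a_u:u<v'\}$ whenever $v<v'$ are consecutive members of $t$. Consider a sequence of trails, of limit length $<\rho^+$, which is strictly increasing under end extension. Its union witnesses that its supremum is approachable, and adding the supremum gives a trail.

In $V[H]$, let $\bK_0$ be the poset of trails contained in $C$, ordered by end extension. Let $\bT$ consist of the pairs $(c,t)$ such that $c\in\bH$ and $t\subseteq c$ is a trail with the same maximum as $c$. Then $\bT$ is dense in $\bH*\dot\bK_0$: decide the trail, and put one sufficiently large successor ordinal on top of both coordinates. Moreover, $\bT$ is a separative tree order of size $\kappa^+$, and it is $\rho^+$-closed by the previous paragraph.

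Hence $W_1=V[G_{>\xi}\times H]$ has no new $\rho$-sequences of ordinals, and
\[
\bK=\bK_0\times\Col(\rho^+,\kappa^+)^V
\]
is $\rho^+$-closed in $W_1$. Let $K$ be $\bK$-generic over $W=W_1[G_{\leq\xi}]$, and put $W'=W[K]$ and $V'=W_1[K]$. Then $V'$ is an extension of $V$ by $\bQ_{>\xi}\times\bT\times\Col(\rho^+,\kappa^+)$. This poset is equivalent to $\bR_\xi$ by Fact~\ref{forcing}(c).
\end{proof}

Below, $V'$ and $W'$ are always the models just constructed, for the index $\xi$ under discussion. Let $g_\xi$ be the part of $G$ on $\Col(\nu_\xi,\bar\rho_\xi)$. Since $W'$ is an extension of $V$ by $\bQ_{\leq\xi}\times\bR_\xi$, Fact~\ref{forcing}(a) shows that a sequence of ordinals in $W'$ belongs to
\begin{align}
&V[G_{<\xi}]&&\text{if its length is }<\nu_\xi,\label{d1}\\
&V[G_{<\xi}\times g_\xi]&&\text{if its length is }<\tau_\xi,\label{d2}\\
&V[G_{\leq\xi}]&&\text{if its length is }\leq\rho_\xi.\label{d3}
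\end{align}
All three models are contained in $W$.

\begin{claim}\label{cards}
The model $W$ has no new $\mu_0$-sequences of ordinals, and the cardinals above $\kappa$ are preserved. In $W$, $\kappa$ is a strong limit and $\kappa=\aleph_{\beta+\gamma}$.
\end{claim}

\begin{proof}
The first assertion is \eqref{d1} for $\xi=0$. By \eqref{d3}, $\kappa$ remains a strong limit and $\kappa^+$ cannot acquire cofinality $<\kappa$. So $\kappa^+$ is preserved. Larger cardinals are preserved because $|\bQ\times\bH|\leq\kappa^+$.

By \eqref{d2}, the cardinals in $(\bar\rho_\xi,\tau_\xi]$ are preserved. The only other cardinals in $[\mu_\xi,\mu_{\xi+1})$ that can survive are $\mu_\xi$, $\mu_\xi^+$ and $\mu_\xi^{++}$. So the cardinals of $W$ in this interval have order type at least $\varepsilon_\xi$ and less than $\gamma$. Since $\gamma$ is indecomposable and has cofinality $\sigma$, a sum of fewer than $\sigma$ ordinals below $\gamma$ is below $\gamma$. Hence the cardinals of $W$ in $[\mu_0,\kappa)$ have order type exactly $\gamma$.
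\end{proof}

Suppose, toward a contradiction, that some cardinal in $[\kappa,\kappa^{+\gamma}]$ is incompact in $W$, and let $\lambda$ be the least one. The limit cardinals in this interval are singular, so $\lambda=\kappa^{+\delta+1}$ for some $\delta<\gamma$. By Lemma~\ref{obstr}(b), $W$ contains an almost free family $\A=\seq{s_x:x<\lambda}$ on $\lambda$ which is $\theta$-obstructed for some $\theta<\kappa$.

Fix $\xi$ so large that $\theta<\nu_\xi$ and $\delta+1\leq\varepsilon_\xi$. In the singular case require also $\sigma+\delta+1\leq\varepsilon_\xi$; this is possible because $\sigma+\delta+1<\gamma$. Write $\rho=\rho_\xi$ and $\bar\rho=\bar\rho_\xi$. By \eqref{d1}, obstructions of size $\leq\theta$ in $W$ remain obstructions in $W'$.

\begin{claim}\label{preserve}
In $W'$ the family $\A$ is $\theta$-obstructed. The cardinality of $\lambda$ in $W'$ is $(\rho^{+\varepsilon})^{V'}$ for a successor ordinal $\varepsilon\leq\varepsilon_\xi$.
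\end{claim}

\begin{proof}
\emph{Singular case.} Regard $\bS=\bQ\times\bP_{>\xi}$ as a product $\prod_{\zeta<\sigma}\bS_\zeta$. Then $\bS_{\geq\zeta}$ is $\nu_\zeta$-closed and $|\bS_{<\zeta}|<\nu_\zeta$. Let $\Gamma=G\times K$, and let
\[
\Gamma^*=\{p\in\bS:q\leq^*p\text{ for some }q\in\Gamma\}.
\]
The set $\Gamma^*$ is computed from $G$ and $H$, so it belongs to $W$.

Let $\dot y$ be an $\bS$-name for an ordinal. Call $p\in\bS$ \emph{good for $\dot y$} if there is a set $Y$ of size $\leq\kappa$ which contains every value forced for $\dot y$ by some $q\leq^*p$. We check that the good conditions are dense.

For $\zeta<\sigma$, let $D_\zeta$ be the set of $t\in\bS_{\geq\zeta}$ such that, for every $s\in\bS_{<\zeta}$, either $s\cup t$ decides $\dot y$, or there is no $t'\leq t$ for which $s\cup t'$ decides $\dot y$. By closure, $D_\zeta$ is dense and open. Since $\bS$ is $\sigma^+$-closed, densely many $p$ satisfy $p\res[\zeta,\sigma)\in D_\zeta$ for all $\zeta$. For such a $p$, let $Y$ collect the values decided by the conditions $s\cup p\res[\zeta,\sigma)$, where $\zeta<\sigma$ and $s\in\bS_{<\zeta}$. Then $|Y|\leq\kappa$. If $q\leq^*p$ decides $\dot y$, choose $\zeta$ with $q\res[\zeta,\sigma)\leq p\res[\zeta,\sigma)$. Then $(q\res\zeta)\cup p\res[\zeta,\sigma)$ decides $\dot y$, necessarily with the same value. So $p$ is good.

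Now let $f\in W'$ be a function from an ordinal to the ordinals, with name $\dot f$. Working in $W$, choose for each $\alpha$ a condition in $\Gamma^*$ which is good for $\dot f(\alpha)$, and let $F(\alpha)$ be a corresponding set $Y$. Some member of $\Gamma$ is $\leq^*$ that condition and decides $\dot f(\alpha)$. Hence $f(\alpha)\in F(\alpha)$. Since $F\in W$ and $|F(\alpha)|\leq\kappa$, regular cardinals above $\kappa$ remain regular in $W'$, and every cub of $\lambda$ in $W'$ contains one from $W$. So $\A$ is $\theta$-obstructed in $W'$.

In $V'$, each interval $[\mu_\zeta,\mu_{\zeta+1})$ with $\zeta>\xi$ contains at most three cardinals. Thus the cardinals of $V'$ in $[\rho,\kappa)$ have order type $\leq\sigma$. Therefore $\lambda=(\rho^{+\varepsilon})^{V'}$ for a successor ordinal $\varepsilon\leq\sigma+\delta+1$.

\emph{Regular case.} Use $W_1$, $\bK$ and $K$ from Claim~\ref{absorb}. In $V'$ we have $|\lambda|=\rho^{+\delta+1}$, and $\bQ_{\leq\xi}$ preserves this cardinal. If $\lambda>\kappa^+$, then $|\bK|<\lambda$, and the claim follows from Fact~\ref{forcing}(b).

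So let $\lambda=\kappa^+$, and suppose that $\A$ is not $\theta$-obstructed in $W'$. By Fact~\ref{forcing}(b), there is in $V'$ a filtration of $\lambda$ of length $\rho^+$ such that, in $W'$, there is no obstruction of size $\leq\theta$ over any of its members. Let $\seq{\dot N_k:k<\rho^+}\in W_1$ be a $\bK$-name for it, which every condition forces to be a filtration. As $K$ is generic over $W$, the following statement gives a contradiction.
\begin{equation}\label{dense}
\parbox{0.85\textwidth}{For every $p\in\bK$ there are $p'\leq p$ and $N\in W_1$ such that $p'$ forces $N$ to be a member of the filtration, and in $W$ there is an obstruction of size $\leq\theta$ over $N$.}
\end{equation}

In $W_1$, fix surjections $e_v:\kappa\to v+1$ for $v<\lambda$. Consider the elementary submodels $M\in W_1$ of a large structure $(H(\Lambda)^{W_1},\in,\lhd)$, where $\lhd$ is a well-ordering, such that $|M|=\kappa\subseteq M$ and $M$ contains $\kappa$, $\bK$, $p$, the name, $\seq{a_u:u<\lambda}$ and $\seq{e_v:v<\lambda}$. The ordinals $M\cap\lambda$ include a cub. So we can choose $M$ such that $\alpha=M\cap\lambda$ belongs to $C$ and, in $W$, there is an obstruction $B$ of size $\leq\theta$ over $\alpha$. Since $|\bQ_{\leq\xi}|=\rho$, there is $Y\in W_1$, of size $\leq\rho$ in $W_1$, with
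\[
\alpha\cap\bigcup_{x\in B}s_x\subseteq Y\subseteq\alpha .
\]

We find in $W_1$ an increasing sequence $\seq{\alpha_\iota:\iota<\vartheta}$ of ordinals below $\alpha$ such that $\vartheta\leq\rho$, $Y\subseteq\bigcup_{\iota}\alpha_\iota$, and $\seq{\alpha_{\iota'}:\iota'\leq\iota}\in M$ for all $\iota<\vartheta$. If $Y$ is bounded in $\alpha$, take $\vartheta=1$. Otherwise $\vartheta=\cf^{W_1}\alpha\leq\rho$. Let $A$ witness that $\alpha$ is approachable. Its order type is below $\kappa$, so $M$ contains an increasing cofinal map $\pi$ from $\vartheta$ into that order type. Let $\alpha_\iota$ be the $\pi(\iota)$-th member of $A$. The required initial segments are computed from $\pi$ and $A\cap(\alpha_\iota+1)\in M$.

For $\iota<\vartheta$ and $\zeta<\sigma$ put
\[
b_{\iota,\zeta}=\bigcup_{\iota'\leq\iota}e_{\alpha_{\iota'}}[\rho_\zeta],
\qquad b_\zeta=\bigcup_{\iota<\vartheta}b_{\iota,\zeta}.
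\]
The sets $b_\zeta$ increase with $\zeta$ and cover $Y$. Since $\sigma$ is regular and uncountable, $B$ is the increasing union of the sets
\[
B_\zeta=\{x\in B:s_x\cap\alpha\subseteq b_\zeta\}.
\]
Apply Lemma~\ref{chain} in $W$ to $\seq{s_x\setminus\alpha:x\in B}$. It shows that some $B_\zeta$ is already an obstruction over $\alpha$. This is where we use the compactness of $\gamma$. Fix such a $\zeta$.

Work in $W_1$ and put $Y_\iota=Y\cap b_{\iota,\zeta}$. The set $b_{\iota,\zeta}\in M$ has size $<\kappa$, and $\kappa\subseteq M$ is a strong limit. So all its subsets are in $M$, and in particular $Y_\iota\in M$. Consequently
\[
\seq{Y_{\iota'}:\iota'\leq\iota}=\seq{Y_\iota\cap b_{\iota',\zeta}:\iota'\leq\iota}\in M .
\]
By recursion on $\iota<\vartheta$, let $(p_\iota,k_\iota,Z_\iota)$ be the $\lhd$-least triple such that
\begin{itemize}
\item $p_\iota$ extends $p$ and all earlier $p_{\iota'}$;
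\item $k_\iota<\rho^+$ exceeds all earlier $k_{\iota'}$;
\item $p_\iota$ forces $\dot N_{k_\iota}=Z_\iota$, and $Y_\iota\subseteq Z_\iota$.
\end{itemize}
Such a triple exists because $\bK$ is $\rho^+$-closed. It is definable from $\seq{Y_{\iota'}:\iota'\leq\iota}$ and parameters in $M$. Hence $Z_\iota\in M$, and $Z_\iota\subseteq\alpha$ because $|Z_\iota|\leq\rho$.

Let $N=\bigcup_\iota Z_\iota$, and let $p'$ be a lower bound of the conditions $p_\iota$. By continuity, $p'$ forces $N$ to be a member of the filtration. We have $Y\cap b_\zeta\subseteq N\subseteq\alpha$. So for $x\in B_\zeta$ we get $x\notin N$ and $s_x\setminus N=s_x\setminus\alpha$. Thus $B_\zeta$ is an obstruction over $N$, which proves \eqref{dense}.
\end{proof}

\begin{claim}\label{reflect}
In $W$, the family $\A$ has a nonfree subfamily of cardinality $<\kappa$.
\end{claim}

\begin{proof}
Let $\lambda'=(\rho^{+\varepsilon})^{V'}$ be as in Claim~\ref{preserve}. Using a bijection in $W'$, copy $\A$ to a $\theta$-obstructed family $\A'$ on $\lambda'$. Put $V''=V'[G_{<\xi}]$, so that $W'=V''[G_\xi]$.

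In $W'$, choose obstructions $B_\alpha$ of size $\leq\theta$ over $\alpha$, for $\alpha$ in a stationary set $S\subseteq\lambda'$. Each restriction $\A'\res B_\alpha$ is coded by a $\theta$-sequence of ordinals, so it belongs to $V''$ by \eqref{d1}. Fix $\bQ_\xi$-names for $S$ and for the sequence of these restrictions. Since $|\bQ_\xi|<\lambda'$, there is a single $q\in G_\xi$ which, for stationarily many $\alpha$, forces $\alpha\in S$ and decides $\A'\res B_\alpha$. The union of all the restrictions so decided by $q$ is a subfamily $\A_0$ of $\A'$. It belongs to $V''$ and is a $\theta$-obstructed family on $\lambda'$ there.

In $V'$, $\bar\rho$ is a $\nu_\xi$-reflection point of $(\rho,\eta)$. Choose an elementary $i:V'_{\bar\eta}\to V'_\eta$ with $i(\bar\rho)=\rho$ and $\crit i>\nu_\xi$, whose range contains a $\bQ_{<\xi}$-name for $\A_0$. The poset $\bQ_{<\xi}$ has rank below $\crit i$. So $i$ lifts to $i:V''_{\bar\eta}\to V''_\eta$, and $\A_0=i(\bar\A)$ for some $\bar\A$.

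The embedding fixes $\varepsilon$ and $\theta$. Therefore, in $V''$, $\bar\A$ is a $\theta$-obstructed family on the regular cardinal $\bar\lambda=\bar\rho^{+\varepsilon}$. The models $V$, $V'$ and $V''$ have the same cardinals in $[\bar\rho,\rho]$, so $\bar\rho<\bar\lambda<\tau_\xi$.

The poset $\Col(\nu_\xi,\bar\rho)$ has size $\bar\rho$, so stationary subsets of $\bar\lambda$ in $V''$ remain stationary in $V''[g_\xi]$. By \eqref{d2}, $W'$ has no further subsets of $\bar\lambda$. By \eqref{d1}, the obstructions of size $\leq\theta$ persist. Hence $\bar\A$ is $\theta$-obstructed in $W'$, and so it is not free there.

Since $i(s)=i[s]$ for countable $s$, the map $i\res\bar\lambda$ is an isomorphism of $\bar\A$ onto a subfamily of $\A_0$. Thus there is $J\subseteq\lambda$ in $W'$, of size $\leq\bar\lambda$, such that $\A\res J$ is not free in $W'$. By \eqref{d3}, $J$ belongs to $W$ and has size $<\kappa$ there. A transversal of $\A\res J$ in $W$ would also be one in $W'$, so there is none.
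\end{proof}

Claim~\ref{reflect} contradicts the almost freeness of $\A$. Together with Claim~\ref{cards}, this proves Proposition~\ref{prop}. \qed

\begin{remark}
A nonfree subgroup of least cardinality is almost free. So in $W$ every $\aleph_{\beta+\gamma}$-free group is $\aleph_{\beta+\gamma+\gamma+1}$-free. For example, it is consistent that every $\aleph_{\omega^2}$-free group is $\aleph_{\omega^2\cdot2+1}$-free.
\end{remark}

\section{Conclusion}\label{conclusion}

Recall that $\chi$ is the first cardinal fixed point.

\begin{theorem}\label{general}
Assume that there is a proper class of hyperhuge cardinals. Suppose that $\alpha<\chi$ has a summand which is neither $1$, nor $\omega$, nor an incompact cardinal. Then there is a set forcing extension, with no new $|\alpha|$-sequences of ordinals, in which $\aleph_{\alpha+1}$ is compact.
\end{theorem}

\begin{proof}
Let $\gamma$ be such a summand. Cutting the normal form at the last occurrence of $\gamma$, write $\alpha=\beta_0+\gamma+\delta$ with $\delta<\gamma$. Let $\gamma_1$ be the largest summand of $\alpha$, and let $|\alpha|=|\gamma_1|=\aleph_\iota$. Since $\alpha<\chi$, we have $\iota<\aleph_\iota\leq\gamma_1$, and so $\iota+1<\gamma_1$.

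Put $\beta=\max(\beta_0,\iota+1)$. If $\beta_0\neq0$, then $\beta_0\geq\gamma_1$ and $\beta=\beta_0$. If $\beta_0=0$, then $\gamma=\gamma_1$ and $\beta+\gamma=\gamma$. In both cases $\alpha=\beta+\gamma+\delta$ and $\gamma\leq\alpha<\aleph_\beta$. Now apply Proposition~\ref{prop}.
\end{proof}

All regular cardinals below $\aleph_{\omega^2+1}$ belong to $C_0$, and incompact cardinals are regular. So Lemma~\ref{Czero} gives the following.

\begin{corollary}
Assume that there is a proper class of hyperhuge cardinals, and let $\alpha<\omega_{\omega^2+1}$ be arbitrary. Either $\aleph_{\alpha+1}\in C_0$, or $\aleph_{\alpha+1}$ is compact in a forcing extension with no new subsets of $\alpha$.
\end{corollary}

Beyond this bound, a summand of $\alpha$ may be a regular cardinal outside $C_0$ which happens to be incompact. It must then be made compact first. That step collapses cardinals and changes the meaning of $\alpha$, which is why Theorem~\ref{main} is stated for terms.

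\begin{proof}[Proof of Theorem~\ref{main}]
The values of terms lie below $\chi$. Every term is provably equal to a \emph{normal} term. This is a finite nonincreasing sum whose summands have the form $\omega^s$ with $s<\omega^s$, or $\omega_s$ with $s>0$, where $s$ is normal; the empty sum is $0$.

ZFC decides the order between normal terms, by the following recursion. Sums are compared lexicographically. Two summands of the same form are compared by their arguments. Finally, $\omega^s$ is compared with $\omega_{s'}=\omega^{\omega_{s'}}$ by comparing $s$ with $\omega_{s'}$. In particular, in every model the summands of a normal term denote the summands of its value. Such a summand denotes a regular uncountable cardinal exactly when it has the form $\omega_{s+1}$.

Define by recursion that a normal term is \emph{admissible} if each of its summands is $1$, $\omega$, or $\omega_{s+1}$ with $s$ admissible. By Lemma~\ref{Czero}, ZFC proves $\aleph_{t+1}\in C_0$ if $t$ is admissible, and $\aleph_{t+1}\notin C_0$ otherwise. For admissible $t$, Fact~\ref{known}(c) shows that $\aleph_{t+1}$ is provably incompact.

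Now assume that there is a proper class of hyperhuge cardinals. We show by induction on $t$ that, if $t$ is not admissible, then ``$\aleph_{t+1}$ is compact'' holds in some set forcing extension. Choose a summand $u$ of $t$ which violates admissibility.

If $u$ is not of the form $\omega_{s+1}$, then its value exceeds $\omega$ and is not a regular cardinal. So it is not an incompact cardinal. If $u=\omega_{s+1}$, then $s$ is not admissible. By induction we pass to an extension in which the value of $u$ is compact. This extension still has a proper class of hyperhuge cardinals.

In either case we have reached a model in which Theorem~\ref{general} applies to the value $\alpha$ of $t$. The resulting extension has the same cardinals up to $|\alpha|^+$. So $t$ still has value $\alpha$ there, and $\aleph_{t+1}$ is compact.

Since a 2-huge cardinal yields a model with a proper class of hyperhuge cardinals, the theorem follows.
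\end{proof}

\begin{remark}
Shelah and V\"ais\"anen \cite{ShVa} construct a nonfree $(\mu\cdot\omega_1)$-game-free group of cardinality $\mu^+$ whenever $\mu^+\in C_0$ and $\mu\geq\aleph_2$. Such a group is almost free: the first player can list any subgroup of size $\mu$, and the answers embed it into a free group. So, under the hypothesis of Theorem~\ref{main}, their result cannot be extended in ZFC to any cardinal $\aleph_{t+1}$ outside $C_0$, where $t$ is a term.
\end{remark}

\end{document}
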